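# A short proof of Tannaka–Kreĭn duality for cotrialgebras and Hopf categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pfeiffer proved that commutative cotrialgebras, which generalize the function algebras of finite strict 2-groups, are 2-equivalent to symmetric Hopf categories. His proof imports the Tannakian recognition theorem, which contains the difficulty. We give a complete proof, recognition included. The key observation is that every finite part of the standard presentation of the coend is a matrix of morphisms of the given category. Recognition then needs only finite sums, kernels and cokernels. The proof works over every field and also covers the non-commutative theorem.

## 1. The theorem and its earlier proofs

### Definitions and statement

Fix a field $k$. Monoidal functors are strong, comodules are right comodules, and composition is read from right to left. The following definitions are those of Pfeiffer [P].

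An object of the category $\mathbf{Tan}$ is a pair $(\mathcal C,\omega)$, where:

- $\mathcal C$ is an essentially small $k$-linear abelian monoidal category with $k$-bilinear tensor product;
- every object $X$ has a left dual, with $\mathrm{ev}\colon X^\vee\otimes X\to\mathbf 1$ and $\mathrm{coev}\colon\mathbf 1\to X\otimes X^\vee$;
- $\omega$ is an exact faithful $k$-linear monoidal functor to finite-dimensional vector spaces.

A morphism $(\mathcal C,\omega)\to(\mathcal C',\omega')$ is a class $[F,\zeta]$, where $F$ is a monoidal functor and $\zeta\colon\omega\to\omega'F$ is a monoidal natural isomorphism. The pairs $(F,\zeta)$ and $(\tilde F,\tilde\zeta)$ are identified if $\tilde\zeta=\omega'(\varphi)\zeta$ for some natural isomorphism $\varphi\colon F\to\tilde F$. The category $\mathbf{sTan}$ is defined in the same way, with $\mathcal C$ and $\omega$ symmetric.

For a Hopf algebra $K$, let $\operatorname{comod}K$ be the category of finite-dimensional comodules, with its usual tensor product, duals and forgetful functor. It is an object of $\mathbf{Tan}$, and of $\mathbf{sTan}$ if $K$ is commutative. A Hopf map $h$ induces the functor $h_*(M,\rho)=(M,(1\otimes h)\rho)$. The functor $\operatorname{coend}$ in the opposite direction is constructed below.

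For a finitely cocomplete category $\mathcal A$, let $\operatorname{CoCat}(\mathcal A)=\operatorname{Cat}(\mathcal A^{\rm op})$ be the 2-category of internal categories, functors and natural transformations in $\mathcal A^{\rm op}$. The objects of $\operatorname{CoCat}(\mathbf{comHopf}_k)$ are the *strict commutative cotrialgebras*. Those of $\operatorname{CoCat}(\mathbf{sTan})$ are the *strict symmetric Hopf categories*.

**Theorem** ([P, Theorem 5.12 and Corollary 6.5]). *Applied termwise, the functors $\operatorname{comod}$ and $\operatorname{coend}$ give 2-equivalences*
$$\operatorname{CoCat}(\mathbf{comHopf}_k)\simeq\operatorname{CoCat}(\mathbf{sTan}),\qquad
\operatorname{CoCat}(\mathbf{Hopf}_k)\simeq\operatorname{CoCat}(\mathbf{Tan}).$$
*That is, in each case both composites are 2-naturally isomorphic to the identity.*

### Earlier proofs

Pfeiffer deduces the theorem formally from the equivalence $\mathbf{comHopf}_k\simeq\mathbf{sTan}$ and its non-commutative analogue. He assembles these from the monographs of Schauenburg [Sc] and Saavedra Rivano [Sa]. The hard input is the *recognition theorem* (Proposition 2 below), which goes back to [Sa]. I know three kinds of proof of it.

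1. **Comonadicity.** One passes to ind-objects and applies the Barr–Beck theorem, as in [D]. The most compact version is the sketch in [EGNO, §1.10]. It realizes the coend as an ind-object with a coaction and constructs a quasi-inverse by cotensoring.
2. **Generators.** Deligne and Milne [DM, §2] consider the subcategory generated by one object. They construct a projective generator, identify the subcategory with the modules over a finite-dimensional algebra, and pass to a limit.
3. **Subobjects.** Joyal and Street [JS, §7] lift subcomodules to subobjects. In Szyld's detailed account [Sz, §8], essential surjectivity then comes from a second theorem: subcategories closed under sums and subquotients are the comodule categories of subcoalgebras.

### What is new

The contribution is a shorter proof of recognition, consisting of Lemma 1 and Proposition 2. We read the kernel of a matrix coefficient directly off the presentation of the coend. It is the preimage, under one morphism of $\mathcal C$, of the image of another. Fullness and essential surjectivity both follow from this.

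The proof therefore needs no ind- or pro-objects, comonadicity, generators, minimal subobjects, limit over subcategories, or correspondence with subcoalgebras. No result of Tannaka theory and no lemma of [P] is assumed anywhere in the paper.

Several ingredients are borrowed. That the presentation of the coend is built from morphisms of $\mathcal C$ also underlies [EGNO], and the plan of lifting subcomodules is that of [JS]. The statement of Lemma 1 is a form of a known vanishing criterion for matrix coefficients. Compare [B, §2], which uses minimal subobjects, and [H], which uses a filtered colimit over a variant of Quillen's Q-construction. Our proof of it is akin to the equational criterion for flatness. I have not seen recognition obtained by this finite truncation of the presentation.

The Hopf formulas in §§3–4 are standard [U, JS, Sc], and the formal step in §5 is Pfeiffer's. We verify them so that the proof is complete.

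## 2. Recognition

This section does not use the tensor product of $\mathcal C$. We write $f$ also for $\omega(f)$.

### The coalgebra

The space $H=\operatorname{coend}(\mathcal C,\omega)$ is, by definition, the cokernel of
$$d\colon\bigoplus_{f\colon Y\to Z}(\omega Z)^*\otimes\omega Y\longrightarrow\bigoplus_X(\omega X)^*\otimes\omega X,\qquad
d(\mu\otimes u)=\mu f\otimes u-\mu\otimes fu .$$
The sums run over a small skeleton of $\mathcal C$. Thus $H$ is spanned by bilinear symbols $[\lambda,v]_X$, with $\lambda\in(\omega X)^*$ and $v\in\omega X$, subject only to
$$[\mu f,u]_Y=[\mu,fu]_Z\qquad(f\colon Y\to Z).\tag{1}$$
Applied to isomorphisms, (1) also defines the symbols for objects outside the skeleton.

For a basis $(e_i)$ of $\omega X$ with dual basis $(e^i)$, put
$$\Delta[\lambda,v]=\sum_i[\lambda,e_i]\otimes[e^i,v],\qquad
\varepsilon[\lambda,v]=\lambda(v),\qquad
\rho(v)=\sum_i e_i\otimes[e^i,v].\tag{2}$$
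Given $f\colon Y\to Z$ and bases $(y_i)$ of $\omega Y$ and $(z_j)$ of $\omega Z$, we have $\sum fy_i\otimes y^i=\sum z_j\otimes z^jf$, since both sides represent $f$. Hence (2) is independent of bases, $\Delta$ respects (1), and $\rho$ is natural in $X$. The coassociativity and counit laws are immediate from (2).

So $H$ is a coalgebra, and $EX=(\omega X,\rho)$ defines an exact faithful linear functor
$$E\colon\mathcal C\to\operatorname{comod}H .$$
By (2), $[\lambda,v]=(\lambda\otimes1)\rho(v)$, and $[\lambda,-]\colon EX\to H$ is a comodule map.

### The key lemma

Call a subspace of $\omega X$ *liftable* if it is $\omega$ of a subobject of $X$. Since $\omega$ is exact, finite intersections of liftable subspaces are liftable.

**Lemma 1.** *For every $\lambda\in(\omega X)^*$, the subspace $N_\lambda=\{v\in\omega X:[\lambda,v]=0\}$ is liftable.*

*Proof.* Take $X$ in the skeleton and put $j(v)=\lambda\otimes v$. By definition,
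$$N_\lambda=j^{-1}(\operatorname{im}d).$$
This remains true if we keep only finitely many summands of the source of $d$, enough to account for a basis of $N_\lambda$. Then $j$ and $d$ land in finitely many summands of the target, and we discard the others.

Choose a basis in each dual space that occurs. Each summand $(\omega Z)^*\otimes\omega Y$ of the source or target becomes $\omega(Y^{\oplus\dim\omega Z})$. The maps $j$ and $\mu\otimes u\mapsto\mu f\otimes u$ become matrices of scalars, and $\mu\otimes u\mapsto\mu\otimes fu$ becomes $\operatorname{diag}(f,\dots,f)$. So $j$ and $d$ come from morphisms
$$X\longrightarrow G\longleftarrow R$$
of $\mathcal C$. By exactness, $N_\lambda$ is $\omega$ of the kernel of $X\to\operatorname{coker}(R\to G)$. ∎

**Proposition 2** (recognition). *The functor $E$ is an equivalence.*

*Proof.* **Every subcomodule $N\subseteq EX$ is liftable.** Let $\lambda_1,\dots,\lambda_r$ span the annihilator of $N$. If $v\in N$, then $[\lambda_i,v]=(\lambda_i\otimes1)\rho(v)=0$. Conversely, $[\lambda_i,v]=0$ gives $\lambda_i(v)=0$ on applying $\varepsilon$. So $N=\bigcap_iN_{\lambda_i}$, and Lemma 1 applies.

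**$E$ is full.** The graph of a comodule map $g\colon EX\to EY$ is a subcomodule, so it lifts to some $\Gamma\subseteq X\oplus Y$. The projection $p_1\colon\Gamma\to X$ is invertible, because the faithful functor $\omega$ kills its kernel and cokernel. Then $g=E(p_2p_1^{-1})$.

**$E$ is essentially surjective.** The coaction embeds an $n$-dimensional comodule $M$ as a subcomodule of $M\otimes H\cong H^n$. The images of the comodule maps $[\lambda,-]$ into the $n$ summands span $H^n$, and finitely many of them span a subspace containing $M$. Summing these maps gives a comodule map $q\colon EX\to H^n$ whose image contains $M$. Lift $q^{-1}(M)$ to $X'\subseteq X$, and lift $\ker q$ to $X''\subseteq X'$. Then $M\cong E(X'/X'')$. ∎

## 3. The Hopf structure

Use the structure maps of $\omega$ to identify $\omega(X\otimes Y)$ with $\omega X\otimes\omega Y$ and $\omega\mathbf 1$ with $k$. The constraints of $\mathcal C$ then become the usual constraints of vector spaces. Define
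$$[\lambda,v]_X\,[\mu,w]_Y=[\lambda\otimes\mu,\,v\otimes w]_{X\otimes Y},\qquad 1_H=[\mathrm{id}_k,1]_{\mathbf 1}.\tag{3}$$
Each required property of this product is an instance of (1):

- taking $f\otimes\mathrm{id}$ and $\mathrm{id}\otimes f$ shows that it is well defined;
- taking the associator and unitors shows that it is associative and unital;
- taking the symmetry shows that it is commutative when $(\mathcal C,\omega)\in\mathbf{sTan}$.

Using product bases in (2) shows that $\Delta$ and $\varepsilon$ are algebra maps. It also shows that $E(X\otimes Y)=EX\otimes EY$ and $E\mathbf 1=k$ as comodules. So $H$ is a bialgebra and $E$ is monoidal.

For the antipode, choose a basis $(e_i)$ of each $\omega X$ and form the matrix $T_X$ with entries $[e^i,e_j]$. By (1), the space $H$ is spanned by these entries subject only to the relations $fT_Y=T_Zf$.

Each $T_X$ is invertible over $H$. Indeed, applying $\omega$ to the duality identities gives a basis $(u_i)$ of $\omega(X^\vee)$ with $\mathrm{ev}=\sum_l u^l\otimes e^l$ and $\mathrm{coev}(1)=\sum_l e_l\otimes u_l$. Put $U_{ij}=[u^j,u_i]$. By (3) and (1),
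$$(UT_X)_{ij}=[\mathrm{ev},\,u_i\otimes e_j]=\delta_{ij}1_H,\qquad
(T_XU)_{ij}=[e^i\otimes u^j,\,\mathrm{coev}(1)]=\delta_{ij}1_H .$$

The inverses satisfy the same relations, $fT_Y^{-1}=T_Z^{-1}f$. So $S(T_X)=T_X^{-1}$, read entrywise, defines a linear map $S\colon H\to H$. Since $\Delta(T_{ij})=\sum_lT_{il}\otimes T_{lj}$ and $\varepsilon(T_{ij})=\delta_{ij}$, this map is an antipode.

## 4. The two functors are inverse

For a morphism $[F,\zeta]\colon(\mathcal C,\omega)\to(\mathcal C',\omega')$, define $h=\operatorname{coend}[F,\zeta]\colon H\to H'$ by
$$h[\lambda,v]_X=[\lambda\zeta_X^{-1},\,\zeta_Xv]_{FX}.\tag{4}$$
This respects (1) because $\zeta$ is natural. It depends only on the class of $(F,\zeta)$, by (1) applied to $\varphi_X$. It is a coalgebra map, by (2) in the basis $(\zeta e_i)$. It is an algebra map because $\zeta$ is monoidal: apply (1) to the structure isomorphisms of $F$. A bialgebra map preserves antipodes, so $h$ is a Hopf map. Formula (4) respects identities and composition, so $\operatorname{coend}$ is a functor.

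**Proposition 3.** *The functors $\operatorname{comod}$ and $\operatorname{coend}$ are quasi-inverse equivalences $\mathbf{Hopf}_k\simeq\mathbf{Tan}$ and $\mathbf{comHopf}_k\simeq\mathbf{sTan}$.*

*Proof.* The same argument covers both cases.

**The isomorphism $\mathrm{id}\cong\operatorname{comod}\circ\operatorname{coend}$.** Its component at $(\mathcal C,\omega)$ is $[E,\mathrm{id}]$. It is natural because, by (2) and (4), $\zeta_X$ is a comodule isomorphism $h_*EX\to E'FX$.

To invert it, use Proposition 2 to choose, for each comodule $M$, an object $JM$ and an isomorphism $\eta_M\colon M\to EJM$. Define $Jg$ for $g\colon M\to N$, and the structure maps $JM\otimes JN\to J(M\otimes N)$ and $\mathbf 1\to Jk$, as the unique lifts along $E$ of
$$\eta_N\,g\,\eta_M^{-1},\qquad \eta_{M\otimes N}(\eta_M\otimes\eta_N)^{-1},\qquad \eta_k .$$
The axioms of a monoidal functor hold after applying $E$, hence hold in $\mathcal C$. By construction $\eta$ is a monoidal natural isomorphism, so $[J,\eta]$ is a morphism. The maps $\eta_M$ identify $[E,\mathrm{id}]\circ[J,\eta]$ with the identity. The lifts $X\to JEX$ of the maps $\eta_{EX}$ do the same for the other composite.

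**The isomorphism $\operatorname{coend}\circ\operatorname{comod}\cong\mathrm{id}$.** For a Hopf algebra $K$, define
$$c\colon\operatorname{coend}(\operatorname{comod}K)\to K,\qquad c[\lambda,v]_M=c_\lambda(v):=(\lambda\otimes1)\rho_M(v),$$
where $\rho_M$ is the $K$-coaction. This respects (1) and is natural in $K$. The comodule axioms say that $c_\lambda\colon M\to K$ is a comodule map with $\varepsilon c_\lambda=\lambda$, so $c$ is a coalgebra map. By (3) and the definition of the tensor product of comodules, it is also an algebra map.

Every $x\in K$ lies in a finite-dimensional subcomodule $V\subseteq K$. Indeed, write $\Delta x=\sum x_i\otimes y_i$ with the $y_i$ linearly independent. The span of the $x_i$ is a subcomodule by coassociativity, and it contains $x$ by the counit law.

Put $b(x)=[\varepsilon|_V,x]_V$. By (1) for the inclusions into $V+V'$, this is independent of $V$, and hence linear in $x$. We have $cb(x)=(\varepsilon\otimes1)\Delta x=x$. Taking $V=c_\lambda(M)$, we also have
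$$bc[\lambda,v]=[\varepsilon,c_\lambda v]_V=[\varepsilon c_\lambda,v]_M=[\lambda,v].$$
So $c$ is an isomorphism. ∎

## 5. Proof of the theorem

We first check that the four 2-categories are defined. The Hopf algebra $k$ is initial. Given Hopf maps $K_1\leftarrow K_0\to K_2$, let $D$ be their pushout as algebras, or as commutative algebras in the commutative case. Its universal property gives algebra maps
$$\Delta\colon D\to D\otimes D,\qquad\varepsilon\colon D\to k,\qquad S\colon D\to D^{\rm op}.$$
Each Hopf axiom holds on a subalgebra containing the images of $K_1$ and $K_2$, hence on $D$. For the same reason, an algebra map out of $D$ induced by Hopf maps is a Hopf map. So $\mathbf{Hopf}_k$ and $\mathbf{comHopf}_k$ are finitely cocomplete. By Proposition 3, so are $\mathbf{Tan}$ and $\mathbf{sTan}$.

**Lemma 4.** *Let $P\colon\mathcal A\to\mathcal B$ and $Q\colon\mathcal B\to\mathcal A$ be quasi-inverse equivalences of finitely complete categories. Applied termwise, they give a 2-equivalence $\operatorname{Cat}(\mathcal A)\simeq\operatorname{Cat}(\mathcal B)$.*

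*Proof.* An internal category $A$ consists of arrows
$$s,t\colon A_1\to A_0,\qquad i\colon A_0\to A_1,\qquad m\colon A_2=A_1\times_{A_0}A_1\to A_1 .$$
A 1-cell $A\to B$ is a pair of arrows $f_0\colon A_0\to B_0$ and $f_1\colon A_1\to B_1$. A 2-cell is an arrow $\theta\colon A_0\to B_1$. All axioms, identities and compositions are expressed using composition of arrows, pullback projections, and arrows induced into pullbacks. An equivalence preserves these, once we identify $PA_2$ canonically with $PA_1\times_{PA_0}PA_1$. So $P$ and $Q$ induce 2-functors.

Let $\alpha\colon\mathrm{id}\to QP$ be a natural isomorphism. Naturality at the two projections gives $\alpha_{A_2}=\alpha_{A_1}\times\alpha_{A_1}$. Naturality at $s,t,i,m$ then says that $(\alpha_{A_0},\alpha_{A_1})$ is an invertible 1-cell $A\to QPA$. Naturality at $f_0,f_1,\theta$ says that these 1-cells are 2-natural in $A$. The same argument applies to $PQ$. ∎

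Applying Lemma 4 to the opposites of the two equivalences in Proposition 3 proves the theorem. ∎

**Remark.** Pfeiffer's companion result [P, Theorem 4.19] says that strict compact 2-groups are 2-equivalent to commutative $C^*$-cotrialgebras. It also follows from Lemma 4. Classical Gel'fand duality is an equivalence between compact Hausdorff spaces and the opposite of the category of commutative unital $C^*$-algebras. It preserves products, so it induces an equivalence on group objects. These are compact groups on one side and commutative Hopf $C^*$-algebras on the other, and Lemma 4 applies. This is Pfeiffer's own argument, and I claim no simplification of it.
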